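\documentclass[11pt, reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Sp}{{\mathbb S}^2}
\newcommand{\eps}{\varepsilon}
\newcommand{\caN}{{\mathcal N}}
\newcommand{\tn}{{\rm tan}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\grad}{grad}

\title[Incoming and disappearing Maxwell fields]
{A Short Construction of Incoming and Disappearing Maxwell Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Colombini, Petkov and Rauch found incoming solutions of Maxwell's
equations which are absorbed by a sphere with a dissipative boundary
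condition, either at an exponential rate or in finite time. We give
short proofs of their theorems. The fields come from a Hertz potential,
and the gradient of one scalar spherical wave is the only spatial
derivative that has to be evaluated explicitly. The wave equation
supplies the rest. Dissipativity follows from an exact identity, and the
time dependent boundary coefficient is read off from the logarithmic
derivative of the profile. We also prove the absence of modulated
spherical solutions without using wavefront sets.
\end{abstract}

\maketitle

\noindent
Key words: Maxwell equations, Hertz potential, disappearing solutions,
dissipative boundary conditions

\smallskip\noindent
MSC2020: Primary 35Q61, Secondary 35P25, 35L50

\section{Introduction.}

The purpose of this note is to simplify the construction, due to
Colombini, Petkov and Rauch \cite{CPR}, of electromagnetic waves that
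fall on a ball and leave no reflected field. A nonzero solution outside
the ball is called {\it disappearing} if it is identically zero after
some time, and {\it asymptotically disappearing} if its total energy
tends to zero exponentially. Throughout,
$$
\rho:=|x|,\qquad n:=x/|x|,\qquad e:=(1,0,0),\qquad
V_\tn:=V-(V\cdot n)\,n .
$$

The model is Majda's example \cite{M} for the scalar wave equation in
$\R^3$. The spherical wave
\begin{equation}\label{eq:g}
g(t,x)\ :=\ \frac{h(t+\rho)}{\rho}
\end{equation}
satisfies $g_{tt}=\Delta g$ for $x\ne0$, and
$(\partial_t-\partial_\rho)(\rho g)=0$. Take the second relation as the
boundary condition on $\rho=1$. Then $g$ vanishes in $\rho\ge1$ after a
finite time whenever $h$ has compact support.

For Maxwell's system
\begin{equation}\label{eq:dyn}
E_t=\curl B,\qquad B_t=-\curl E,
\end{equation}
\begin{equation}\label{eq:div}
\dive E=\dive B=0,
\end{equation}
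it was shown in \cite{CPR} that nontrivial spherical waves do not exist,
even if the profile may depend on the direction. The main result of that
paper is an explicit family of incoming solutions with terms in
$\rho^{-1}$, $\rho^{-2}$ and $\rho^{-3}$, together with the fact that
suitable members satisfy the dissipative condition
\begin{equation}\label{eq:bc}
(1+\gamma(t))\,E_\tn\ -\ n\wedge B_\tn\ =\ 0
\qquad{\rm on}\quad \rho=1 .
\end{equation}
A positive constant $\gamma$ gives asymptotically disappearing solutions,
and a small time dependent $\gamma$ gives disappearing ones. These are
Theorems \ref{thm:in}, \ref{thm:ads} and \ref{thm:ds} below.

We know of three earlier ways to obtain the fields. The proof in
\cite{CPR}, also outlined in \cite{P}, expands $\curl E$ term by term,
finds $B$ by integrating in time from $+\infty$, and recovers the
remaining equation by a limit argument. The expansion in vector spherical
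harmonics and Hankel functions used in \cite{CPR2,CP} gives much more
information about eigenvalues, but it rests on that machinery and deals
with exponential profiles only. Finally, the fields are those of a time
reversed magnetic dipole. They can therefore be derived from the
potential of Hertz \cite{H} by working out the second derivatives of
\eqref{eq:g}, as is done for the electric dipole in
\cite[\S2.2.3]{BW}.

The third way is the closest to ours, and we take the potential from it.
What we remove is the calculation of the second spatial derivatives. The
Hessian of a radial function is a multiple of the identity plus a term of
rank one in the direction $n$. The multiple is known from the gradient.
The term of rank one does not enter \eqref{eq:bc}, and its coefficient is
fixed by the trace, which is $g_{tt}$. These facts are elementary, and
neither the fields nor the theorems are new. The contribution of the note
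is the economy of the proofs.

Section 2 treats the nonexistence theorem and is not needed afterwards.
The incoming fields are constructed in Section 3, and their profiles are
chosen in Section 4. No result of \cite{CPR} is assumed. We do not address
the question raised there of disappearance in finite time under a time
independent boundary condition.

\section{Absence of modulated spherical solutions.}

Let $I$ be an open interval and $0<a<b\le\infty$. The polar coordinates
$x=\rho\omega$ identify a distribution $w$ on
$I\times\,]a,b[\,\times\Sp$ with a distribution $u=w(t,|x|,x/|x|)$ on
$I\times\{a<|x|<b\}$. In these coordinates
\begin{equation}\label{eq:polar}
\Box\ =\ L-\rho^{-2}\Delta_\omega,\qquad
L:=\partial_t^2-\partial_\rho^2-2\rho^{-1}\partial_\rho ,
\end{equation}
where $\Delta_\omega$ is the Laplacian of the sphere. The equation $Lw=0$
says that $w$ is a radial solution of the wave equation when $\omega$ is
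regarded as a parameter. It holds for the modulated waves
$w=f(\rho\pm t,\omega)/\rho$.

\begin{theorem}\label{thm:nogo}
Let $w$ be a distribution on $I\times\,]a,b[\,\times\Sp$ with $Lw=0$.

{\rm (i)} One has $\Box u=0$ if and only if $w$ does not depend on
$\omega$.

{\rm (ii)} If $u=(E,B)$ has values in $\C^6$, then $\Box u=0$ and
\eqref{eq:div} hold if and only if $u=c_1+c_2t$ with constant vectors
$c_1,c_2$.
\end{theorem}

\begin{proof}
(i) By \eqref{eq:polar}, $\Box u=0$ is equivalent to
$\Delta_\omega w=0$. This holds if $w$ is independent of $\omega$.
Conversely, if it holds, pairing $w$ with any test function of $(t,\rho)$
gives a harmonic distribution on $\Sp$, that is, a constant.

(ii) Assume $\Box u=0$ and \eqref{eq:div}. By (i), $w=w(t,\rho)$, so
$$
0\ =\ \dive E\ =\ \sum_{j=1}^3\omega_j\,\partial_\rho E_j(t,\rho).
$$
The functions $\omega_1,\omega_2,\omega_3$ are orthogonal in $L^2(\Sp)$.
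Pairing with each of them gives $\partial_\rho E=0$, and likewise
$\partial_\rho B=0$. Now $Lw=0$ reads $w_{tt}=0$. The converse is clear.
\end{proof}

Part (i) and the corollary below are proved as in \cite{CPR}. In part
(ii), the pairing with $\omega_j$ replaces the mollification and the
wavefront set argument of that paper.

\begin{corollary}
If $Lw=0$ and $u=(E,B)$ satisfies \eqref{eq:dyn}, then $u=f(x)+ct$ for a
distribution $f$ and a constant vector $c$.
\end{corollary}

\begin{proof}
The field $u_t=(\curl B,-\curl E)$ satisfies \eqref{eq:dyn} and
\eqref{eq:div}, hence the wave equation. Since $Lw_t=0$, Theorem
\ref{thm:nogo} gives $u_t=c+c't$. Equation \eqref{eq:dyn} for $u_t$
forces $c'=0$.
\end{proof}

\section{Incoming Maxwell fields from one spherical wave.}

In this section $h$ and its derivatives are evaluated at $t+\rho$. The
next statement is Theorem 3.1 of \cite{CPR}, without the integrability
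hypothesis made there on $h$ and its derivatives.

\begin{theorem}\label{thm:in}
For every $h\in C^\infty(\R)$ the incoming fields
\begin{align}
E&=\Big(\frac{h''}{\rho}-\frac{h'}{\rho^2}\Big)\,n\wedge e,
\label{eq:E}\\
B&=-\Big(\frac{h''}{\rho}-\frac{3h'}{\rho^2}+\frac{3h}{\rho^3}\Big)\,
n\wedge(n\wedge e)
+2\Big(\frac{h'}{\rho^2}-\frac{h}{\rho^3}\Big)\,e
\label{eq:B}
\end{align}
are smooth and satisfy \eqref{eq:dyn} and \eqref{eq:div} in
$\R\times(\R^3\setminus0)$.
\end{theorem}

\begin{proof}
The wave \eqref{eq:g} satisfies
$$
\Delta g=g_{tt}=\frac{h''}{\rho},\qquad
\grad g=\psi\,x,\qquad
\psi:=\frac{h'}{\rho^2}-\frac{h}{\rho^3}.
$$
Following Hertz, define
$$
E:=\curl(g_t\,e),\qquad
B:=-\curl\curl(g\,e)=g_{tt}\,e-\partial_1\grad g,
$$
where the last equality is $\curl\curl=\grad\dive-\Delta$. Both fields
are curls, so \eqref{eq:div} holds. The first expression for $B$ gives
$B_t=-\curl E$, and the second gives $\curl B=E_t$.

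Substituting $\grad g=\psi x$ yields $E=\psi_t\,x\wedge e$, which is
\eqref{eq:E}, and
\begin{equation}\label{eq:key}
B\ =\ (g_{tt}-\psi)\,e\ -\ \rho\psi_\rho\,n_1n .
\end{equation}
There is no need to differentiate $\psi$, because
$g_{tt}=\dive(\psi x)=3\psi+\rho\psi_\rho$. As
$n_1n=e+n\wedge(n\wedge e)$, we get
$$
B\ =\ 2\psi\,e-(g_{tt}-3\psi)\,n\wedge(n\wedge e),
$$
which is \eqref{eq:B}.
\end{proof}

\section{Disappearing fields outside the unit ball.}

The system \eqref{eq:dyn} for $u=(E,B)$ is
$u_t+\sum A_j\partial_ju=0$, with symmetric symbol
$$
A(\xi)u\ :=\ \sum\xi_jA_ju\ =\ (-\xi\wedge B,\ \xi\wedge E).
$$
For smooth solutions that decay at infinity, the time derivative of the
energy $\int_{\rho>1}|u|^2dx$ is the integral of
$\langle A(n)u,u\rangle$ over $\rho=1$. Here $n=x/|x|$ points away from
the ball. This is the orientation used in the computations of
\cite[\S4]{CPR}, although the introduction there names the opposite one.

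A subspace of $\C^6$ is {\it maximal dissipative} if it has dimension $4$
and $\langle A(n)u,u\rangle\le0$ on it. It is {\it strictly} so if
$\langle A(n)u,u\rangle\le-c\,|u_\tn|^2$ on it for some $c>0$, where
$u_\tn:=(E_\tn,B_\tn)$.

\begin{lemma}\label{lem:diss}
For every $\eps>-1$ the space
$\caN_\eps:=\{(E,B):(1+\eps)E_\tn=n\wedge B_\tn\}$ is maximal strictly
dissipative. Precisely, with $\kappa:=1+\eps$,
$$
\langle A(n)u,u\rangle\ =\ -\,\frac{2\kappa}{1+\kappa^2}\,|u_\tn|^2,
\qquad u\in\caN_\eps .
$$
In particular $c=4/5$ serves for all $|\eps|\le1/2$.
\end{lemma}

\begin{proof}
The space is parametrized by $B$ and $E\cdot n$, so its dimension is $4$.
On it, $n\wedge B=\kappa E_\tn$. Hence
$|u_\tn|^2=(1+\kappa^2)|E_\tn|^2$ and
$$
\langle A(n)u,u\rangle
=-2\,{\rm Re}\,\big((n\wedge B)\cdot\overline E\,\big)
=-2\kappa\,|E_\tn|^2. \qedhere
$$
\end{proof}

As in \cite{CPR}, the boundary condition reduces to a scalar equation for
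the profile.

\begin{lemma}\label{lem:ode}
The fields of Theorem \ref{thm:in} satisfy \eqref{eq:bc} at time $t$ if
and only if
\begin{equation}\label{eq:ode}
\gamma(t)\,\big(h''(s)-h'(s)\big)\ =\ h(s),\qquad s=1+t .
\end{equation}
\end{lemma}

\begin{proof}
The last term of \eqref{eq:key} is parallel to $n$, so
$$
n\wedge B_\tn=(g_{tt}-\psi)\,n\wedge e=E+\rho^{-3}h\;n\wedge e .
$$
On $\rho=1$ we have $E_\tn=E=(h''-h')\,n\wedge e$. The left side of
\eqref{eq:bc} is therefore $\big(\gamma\,(h''-h')-h\big)\,n\wedge e$.
\end{proof}

\begin{theorem}[Exponential decay]\label{thm:ads}
Let $\eps>0$, $r:=\frac12\big(1-\sqrt{1+4/\eps}\,\big)<0$ and
$h(s):=\exp(rs)$. Then \eqref{eq:E} and \eqref{eq:B} give a nonzero
solution of \eqref{eq:dyn} and \eqref{eq:div} in $\rho\ge1$ which obeys
the maximal strictly dissipative condition \eqref{eq:bc} with
$\gamma\equiv\eps$. For every multi-index $\alpha$,
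$$
|\partial_{t,x}^\alpha(E,B)|\ \le\ C(\eps,\alpha)\,h(t+\rho),
\qquad\rho\ge1 .
$$
The energy is finite and is proportional to $\exp(2rt)$.
\end{theorem}

\begin{proof}
From $(2r-1)^2=1+4/\eps$ we get $\eps(r^2-r)=1$. This is
\eqref{eq:ode}, and it also shows that $E\not\equiv0$. Lemma
\ref{lem:diss} gives the dissipativity.

Each component of $(E,B)$ is $\exp(r(t+\rho))$ times a finite sum of
functions of $x$ which are smooth on $\R^3\setminus0$ and homogeneous of
negative degree. Differentiation preserves this form, and such functions
are bounded on $\rho\ge1$. The estimates and the assertion about the
energy follow.
\end{proof}

\begin{remark}
Theorem 4.1 of \cite{CPR} is stated for small $\eps$. That every
$\eps>0$ is allowed was already noted in \cite{APZ}.
\end{remark}

For disappearance in finite time we use the profile of \cite{CPR},
\begin{equation}\label{eq:bump}
h(s):=\exp\Big(-\frac1{b^2-s^2}\Big)\quad{\rm for}\ |s|<b,
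\qquad h(s):=0\quad{\rm for}\ |s|\ge b .
\end{equation}

\begin{theorem}[Disappearance in finite time]\label{thm:ds}
Let $0<\delta<1$. There are $b>1$ and $\gamma\in C_0^\infty(\R)$, with
$0\le\gamma<\delta$, such that \eqref{eq:E}, \eqref{eq:B} and
\eqref{eq:bump} give a solution of \eqref{eq:dyn} and \eqref{eq:div} in
$t\ge0$, $\rho\ge1$ which obeys the maximal strictly dissipative
condition \eqref{eq:bc}. The solution is nonzero at $t=0$ and vanishes
for $t\ge b-1$.
\end{theorem}

\begin{proof}
For $0<s<b$ we have $h'=-h/q$, with $q(s):=(b^2-s^2)^2/(2s)$. Hence
$h''=(1+q')h/q^2$, and
\begin{equation}\label{eq:ric}
h''-h'\ =\ \frac{1+q+q'}{q^2}\;h .
\end{equation}
Put $\Gamma(s,b):=q^2/(1+q+q')$. Both $q$ and $q'$ vanish at $s=b=1$.
So there is $\mu\in\,]0,1/2[$ such that $\Gamma$ is smooth and
$0\le\Gamma<\delta$ on the square $|s-1|<2\mu$, $|b-1|<2\mu$. Choose
$$
b:=1+\mu,\qquad \gamma(t):=\chi(t)\,\Gamma(1+t,b),
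$$
where $\chi\in C_0^\infty(]-2\mu,2\mu[)$, $0\le\chi\le1$, and $\chi=1$ on
$[0,\mu]$.

For $0\le t<\mu$, equation \eqref{eq:ode} is \eqref{eq:ric}. For
$t\ge\mu$ both of its sides are zero. Lemmas \ref{lem:diss} and
\ref{lem:ode} now give the assertions about the boundary condition. The
fields vanish where $t+\rho\ge b$. Finally $h(1)>0$, so \eqref{eq:ode}
shows that $h''(1)\ne h'(1)$, and $E(0,\cdot)\not\equiv0$.
\end{proof}

\end{document}
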